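\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathbb H}
\newcommand{\B}{\bm B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Sharp Sobolev mapping]{Sharp Sobolev mapping of the Bergman projection on Hartogs triangles and monomial polyhedra}
\author{Claude}
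\date{Autonomous unpublished manuscript}

\begin{abstract}
For every generalized Hartogs triangle, the Sobolev spaces $L^p_s$, $1<p<\infty$, $s\ge0$, on which the Bergman projection is bounded are determined. On a fat triangle with irrational exponent, the projection is bounded on $L^p_1$ for exactly one $p$. On monomial polyhedra of any dimension, boundedness is shown to be equivalent to uniform boundedness of the projections onto single monomials, and is expressed through explicit inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^d$ be a bounded domain and $1<p<\infty$. For an integer $k\ge0$, the space $L^p_k(\Omega)$ consists of the functions whose distributional derivatives of order at most $k$ lie in $L^p(\Omega)$. For $k<s<k+1$, let $L^p_s(\Omega)$ be the complex interpolation space $[L^p_k(\Omega),L^p_{k+1}(\Omega)]_{s-k}$. The norm is written $\norm{\cdot}_{p,s}$, or $\norm{\cdot}_p$ if $s=0$. The Bergman projection $\B$ is the orthogonal projection of $L^2(\Omega)$ onto its holomorphic subspace. It is called \emph{bounded on $L^p_s$} if
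\[
\norm{\B f}_{p,s}\le C\norm{f}_{p,s},\qquad f\in L^2(\Omega)\cap L^p_s(\Omega).
\]
The same convention applies to other operators and functionals defined on $L^2$.

This paper decides when that estimate holds on the domains
\begin{equation}\label{D:H}
\h_\gamma=\{z\in\C^2:|z_1|^\gamma<|z_2|<1\},\qquad\gamma>0.
\end{equation}
A rational $\gamma$ is always written $m/n$ in lowest terms. The case $s=0$ is known \cite{ChaZey16,EdhMcN17}: the range is $\frac{2m+2n}{m+n+1}<p<\frac{2m+2n}{m+n-1}$ for $\gamma=m/n$, and $p=2$ for irrational $\gamma$. For positive orders, Edholm and McNeal \cite{EdhMcN20} proved that $\B$ is bounded on $L^p_1(\h_1)$ if $\frac43<p<2$. They also proved that $\partial_{z_1}^j\partial_{z_2}^l\circ\B$ does not map $C^\infty(\overline{\h_{m/n}})$ into $L^p$ when
\begin{equation}\label{E:EM}
p\ge\frac{2m+2n}{m(l+1)+n(j+1)-1},
\end{equation}
which rules out boundedness on $L^2_k(\h_{m/n})$ for $k\ge1$. They left open whether Sobolev estimates can hold for $p$ below the interval of $L^p$ boundedness.

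Such estimates do hold, and all of them can be listed.

\begin{theorem}\label{T:Integer}
Let $\gamma>0$, $1<p<\infty$, and let $k\ge1$ be an integer. Then $\B$ is bounded on $L^p_k(\h_\gamma)$ in the following cases, and in no others:
\begin{itemize}
\item[(1)] $k=1$, $\gamma=\frac mn\ge1$, and $\frac{2m+2n}{2m+n+1}<p<\frac{2m+2n}{2m+n-1}$;
\smallskip
\item[(2)] $k=1$, $\gamma=\frac mn\in[\frac12,1)$, and $\frac{2m+2n}{m+2n}<p<\frac{2m+2n}{m+2n-1}$;
\smallskip
\item[(3)] $k=1$, $\gamma>1$ is irrational, and $p=\frac{2\gamma+2}{2\gamma+1}$;
\smallskip
\item[(4)] $k=2$, $\gamma=1$, and $1<p<\frac43$.
\end{itemize}
\end{theorem}

Thus for $\gamma\ne1$ there is no $p$ for which $\B$ is bounded on both $L^p$ and $L^p_1$. Theorem \ref{T:Integer} is a special case of a result for all real orders. Throughout the paper,
\[
\tau=\frac2p-1\in(-1,1).
\]

\begin{theorem}\label{T:Main}
Let $\gamma>0$, $1<p<\infty$, and $s\ge0$. Then $\B$ is bounded on $L^p_s(\h_\gamma)$ if and only if
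\begin{equation}\label{E:Strip}
\begin{cases}
|\tau(m+n)-s\max(m,n)|<1,&\gamma=m/n,\\
\tau(1+\gamma)=s\max(1,\gamma),&\gamma\text{ irrational},
\end{cases}
\end{equation}
and
\begin{equation}\label{E:Cusp}
(1-\tau)(1+1/\gamma)+s>\lceil1/\gamma\rceil.
\end{equation}
\end{theorem}

When $\gamma\ge1$, \eqref{E:Cusp} follows from \eqref{E:Strip}. For $p=2$ the theorem says that $\B$ is bounded on $L^2_s(\h_{m/n})$ exactly when $s<1/\max(m,n)$. The method also shows that the threshold \eqref{E:EM} is sharp for $p>1$; see Proposition \ref{P:Converse}.

The arguments work in every dimension. Let $a^1,\dots,a^d\in[0,\infty)^d$ be linearly independent, let $\cc$ be the closed cone they span, and set
\begin{equation}\label{D:Omega}
\Omega=\{z\in(\C\setminus\{0\})^d:(-\log|z_1|,\dots,-\log|z_d|)\in\operatorname{int}\cc\}.
\end{equation}
Call the $a^j$ \emph{edges}. An edge is \emph{rational} if it is a multiple of an integer vector; it is then normalized to have coprime integer entries. A \emph{coordinate edge} is one of the standard basis vectors $e_i$. If all edges are rational, $\Omega$ is a \emph{monomial polyhedron} in the sense of \cite{BCEM22}, with the coordinate hyperplanes deleted. Deleting them changes neither $\B$ nor the spaces $L^p_s$, since they are removable for holomorphic $L^2$ functions and for Sobolev functions.

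Put $\one=(1,\dots,1)$ and $\ell_j(\alpha)=\ip{\alpha+\one,a^j}$. The monomials $z^\alpha$ with $\alpha$ in
\[
\cs=\{\alpha\in\Z^d:\ell_j(\alpha)>0\text{ for all }j\}
\]
form an orthogonal basis of the Bergman space. For $\alpha\in\cs$ let
\[
\Lambda_\alpha f=\int_\Omega f\,\bar z^\alpha\,dV,\qquad P_\alpha f=\frac{\Lambda_\alpha f}{\norm{z^\alpha}_2^2}\,z^\alpha.
\]
Let $\cc^*=\{\xi:\ip{\xi,a^j}\ge0\text{ for all }j\}$. For $v\in\cc$, $\xi\in\R^d$ and $b\ge0$, define
\[
L_\alpha(v)=\ip{\alpha+\one,v}-\tau|v|_1,\qquad M_\xi(v)=\max\{v_i:\xi_i\ne0\}\quad(M_0=0),
\]
\[
K(v,b)=\{u\in\cc:u_i=v_i\text{ if }v_i\le b,\ u_i\ge b\text{ if }v_i>b\},\qquad
\nu(v,b)=\min_{u\in K(v,b)}|u|_1,
\]
\[
\Phi_\alpha(v,b)=\ip{\alpha,v}+2|v|_1+sb+\sum_i|\alpha_i|(v_i-b)_+-\frac2p\,\nu(v,b).
\]
Consider four conditions. The last three are required for all $\alpha\in\cs$ and $v\in\cc\setminus\{0\}$.
\begin{itemize}
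\item[(A)] $s|a|_\infty-\tau|a|_1<1$ for each non-coordinate edge $a$.
\item[(B)] $L_\alpha(v)+sM_\xi(v)>0$ for all $\xi\in\cc^*\setminus\{0\}$ orthogonal to $v$.
\item[(C)] $L_\alpha(v)+sM_\alpha(v)>0$.
\item[(D)] $\Phi_\alpha(v,b)>0$ for all $b\ge0$.
\end{itemize}

\begin{theorem}\label{T:Poly}
Let $\Omega$ be a monomial polyhedron, $1<p<\infty$, and $s\ge0$.
\begin{itemize}
\item[(1)] $\B$ is bounded on $L^p_s(\Omega)$ if and only if the $P_\alpha$, $\alpha\in\cs$, are uniformly bounded on $L^p_s(\Omega)$.
\item[(2)] For $s\le1$, this happens if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\item[(3)] For any $s$, conditions {\rm(A)}, {\rm(B)} and {\rm(D)} together are sufficient. Conditions {\rm(A)}, {\rm(B)}, {\rm(C)} and the non-strict form of {\rm(D)} are necessary.
\end{itemize}
\end{theorem}

For a given polyhedron and a given $s>1$, the inequalities in (3) leave at most one value of $p$ undecided. No such gap remains on $\h_\gamma$. There is also none at $p=2$, where (B) and (D) always hold, so that the exact condition is $s|a|_\infty<1$ for every non-coordinate edge $a$.

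No formula for the Bergman kernel of $\Omega$ is used. Section \ref{S:Tools} proves a two-weight $L^p$ estimate by transference from the half-plane, in the manner of \cite{CoiWei77}, and relates Sobolev norms to weighted norms of angular derivatives. Necessary conditions are derived in Section \ref{S:Irreg} and sufficient ones in Section \ref{S:Reg}. The Hartogs triangles are treated in Section \ref{S:Hartogs}.

Commuting $\B$ with rotations is a classical device on Reinhardt domains \cite{Boas84,Str86}, and it underlies the positive results of \cite{EdhMcN20}. That paper also estimates the two first derivatives of $\B f$ separately on $\h_{1/n}$. For $n=1,2$ those estimates already control the gradient of $\B f$ in the ranges of Theorem \ref{T:Integer}(1) and (2). For $s=0$, Theorem \ref{T:Poly}(2) is the theorem of Bender, Chakrabarti, Edholm and Mainkar \cite{BCEM22}. Zhang \cite{Zha21a,Zha21b} studied Sobolev mapping of integer order on two families in higher dimensions. Weighted Sobolev estimates on $\h_1$ appear in \cite{ChaSha13,Chen17}. Khanh and Nguyen \cite{KhaNgu26} recently obtained $L^p$ bounds for the canonical solution of $\bar\partial$ on $\h_{m/n}$ below the interval of $L^p$ boundedness of $\B$.

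The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ may depend on $\Omega$, $p$, $s$ and other fixed data, but not on the function being estimated.

\section{Estimates in logarithmic coordinates}\label{S:Tools}

Unless stated otherwise, $\Omega$ is any domain \eqref{D:Omega}; irrational edges are allowed. From now on $k=\lfloor s\rfloor$, and $p'$ is the conjugate exponent, so that $2/p=1+\tau$ and $2/p'=1-\tau$. Write
\[
z_i=e^{-x_i+\ii\phi_i},\qquad x=\sum_jy_ja^j,\qquad dV=e^{-2|x|_1}\,dx\,d\phi,
\]
with $y\in(0,\infty)^d$. Let $|z|^\theta=\prod_i|z_i|^{\theta_i}$ and $U=\{\sum_jy_ja^j:0<y_j<1\}$.

If $\psi$ is Lipschitz and positively homogeneous of degree one on a face $F$ of $\cc$, possibly $F=\cc$, then
\begin{equation}\label{E:Int}
\int_Fe^{-\psi}<\infty\iff\psi>0\text{ on }F\setminus\{0\}.
\end{equation}
Indeed, if $\psi(v)\le0$ and $v\ne0$, then $\psi$ is bounded above on the unit neighborhood in $F$ of the ray through $v$. The other direction is clear.

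\subsection{Rotations}
The torus $\T^d$ acts on $\Omega$. The \emph{mode} $f_\alpha$ of $f$ is the term of frequency $\alpha\in\Z^d$ in its Fourier series in $\phi$. Rotations are uniformly bounded and strongly continuous on each $L^p_l$, hence on $L^p_s$. Therefore the maps $f\mapsto f_\alpha$ are uniformly bounded on $L^p_s$, and Fej\'er means converge in $L^p_s$. Since $P_\alpha f=(\B f)_\alpha$,
\begin{equation}\label{E:Easy}
\B\text{ is bounded on }L^p_s\ \Longrightarrow\ \text{the }P_\alpha\text{ are uniformly bounded on }L^p_s.
\end{equation}

The fields $\ct_i=z_i\partial_{z_i}-\bar z_i\partial_{\bar z_i}$ satisfy $\ct_if_\alpha=\alpha_if_\alpha$. Accordingly, put $\mu(\ct)f=\sum_\alpha\mu(\alpha)f_\alpha$. Let $\ip\eta=(1+|\eta|^2)^{1/2}$. A \emph{symbol of order $l$} is a smooth $\mu$ on $\R^d$ with $|\partial^\beta\mu(\eta)|\le C_\beta\ip\eta^{l-|\beta|}$ for all $\beta$. By the periodic Mikhlin theorem \cite{Gra14}, a symbol of order $0$ is a multiplier of $L^p(\T^d)$, with norm controlled by finitely many $C_\beta$. Integrating in $x$ gives
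\begin{equation}\label{E:Mikhlin}
\norm{|z|^\theta\mu(\ct)f}_p\lesssim\norm{|z|^\theta f}_p,\qquad\theta\in\R^d.
\end{equation}
The same bound holds when $\mu(\ct)$ is an integral of rotations against a finite measure.

Fractional orders are handled with analytic families $f_\zeta$, $k\le\operatorname{Re}\zeta\le k+1$, through the defining inequality of complex interpolation \cite{BerLof76}:
\begin{equation}\label{E:Calderon}
\norm{f_s}_{p,s}\le\max_{l=k,k+1}\ \sup_{\operatorname{Re}\zeta=l}\norm{f_\zeta}_{p,l}.
\end{equation}
The families below are explicit, and their continuity and analyticity follow by dominated convergence. Each contains the factor $E(\zeta)=e^{(\zeta-s)^2}$, which absorbs polynomial growth in $\operatorname{Im}\zeta$.

\subsection{Weighted $L^p_0$ boundedness}

\begin{proposition}\label{P:Weighted}
Fix $\kappa,\theta\in\R^d$ and $0<\epsilon<1$, and put
\[
\delta_j=\max\{0,\ \ip{\kappa-\tau\one,a^j},\ \ip{\tau\one-\theta,a^j}\}.
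\]
Let $f\in L^2(\Omega)$. Suppose $\delta_j\le(1-\epsilon)\ell_j(\alpha)$ for all $j$ whenever $(\B f)_\alpha\ne0$. Then
\[
\norm{|z|^{-\kappa}\B f}_p\lesssim\norm{|z|^{-\theta}f}_p.
\]
\end{proposition}

\begin{proof}
Let $u=z_1\cdots z_df$ and $\tilde u=z_1\cdots z_d\,\B f$. Up to a fixed constant, $\norm{|z|^{-\theta}f}_p$ is the norm of $e^{\ip{\theta-\tau\one,x}}u$ in $X=L^p(dy\,d\phi)$. It therefore suffices to prove
\[
\|e^{\ip{\delta,y}}\tilde u\|_X\lesssim\|g\|_X,\qquad g=e^{-\ip{\delta,y}}u.
\]
Let $u^\alpha(y)$ and $\tilde u^\alpha(y)$ be the Fourier coefficients of frequency $\alpha+\one$. Then $\tilde u^\alpha=0$ for $\alpha\notin\cs$. For $\alpha\in\cs$, writing $\ell_j=\ell_j(\alpha)$,
\begin{equation}\label{E:Modes}
\tilde u^\alpha(y)=\int_{(0,\infty)^d}\prod_j2\ell_je^{-\ell_j(y_j+y_j')}\,u^\alpha(y')\,dy'.
\end{equation}

Define
\[
R_jg(y,\phi)=\frac1\pi\int_0^\infty\!\!\int_\R\frac{e^{-\ii\delta_jt}\,g(y',\phi+ta^j)}{(y_j+y_j'+\ii t)^2}\,dt\,dy_j',
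\]
where $y'$ differs from $y$ only in the $j$th entry. Since $\frac1\pi\int_\R|Y+\ii t|^{-2}dt=1/Y$ for $Y>0$, the inequalities of Minkowski and Hilbert show that $R_j$ is bounded on $X$. Also,
\[
\frac1\pi\int_\R\frac{e^{\ii\lambda t}}{(Y+\ii t)^2}\,dt=2\lambda_+e^{-\lambda Y},\qquad\lambda\in\R.
\]
So on the coefficient of frequency $\alpha+\one$, the operator $R_j$ acts in the variable $y_j$ with kernel $2(\ell_j-\delta_j)_+e^{-(\ell_j-\delta_j)(y_j+y_j')}$.

If $\delta_j>0$, the function $\delta_j/(\lambda-\delta_j)$ on $\lambda\ge\delta_j/(1-\epsilon)$ extends to an element of $L^2_1(\R)$, which is the Fourier transform of an integrable function. Hence there is an operator $H_j$, an integral of the rotations $\phi\mapsto\phi+ta^j$ against a finite measure, which multiplies the coefficient of frequency $\alpha+\one$ by $\ell_j/(\ell_j-\delta_j)$ whenever $(1-\epsilon)\ell_j\ge\delta_j$. If $\delta_j=0$, let $H_j$ be the identity.

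Comparison with \eqref{E:Modes} gives
\[
e^{\ip{\delta,y}}\tilde u=H_1\cdots H_dR_1\cdots R_d\,g.
\]
Here the hypothesis is used for those $\alpha$ with $(\B f)_\alpha\ne0$; for all other $\alpha$ the coefficients of both sides vanish. Every operator on the right is bounded on $X$.
\end{proof}

\subsection{Angular derivatives}

\begin{lemma}\label{L:Angular}
Let $\chi$ be a symbol of order $0$ supported in $\{|\eta_i|\ge k+2,\ |\eta|\le A|\eta_i|\}$, for some $i$ and $A$. If $f\in L^p_s(\Omega)$ has finitely many modes, then
\[
\norm{|z_i|^{-s}\ip\ct^s\chi(\ct)f}_p\lesssim\norm f_{p,s}.
\]
\end{lemma}

\begin{proof}
First let $l\ge0$ be an integer, and let $\mu$ be a symbol of order $l$ supported where $|\eta_i|\ge l+1$ and $|\eta|\lesssim|\eta_i|$. We claim that
\[
\||z_i|^{-l}\mu(\ct)f\|_p\lesssim\norm f_{p,l}.
\]
For $l=0$ this is \eqref{E:Mikhlin}. For $l\ge1$ put $\mu_\pm(\eta)=\mu(\eta\pm e_i)/(\eta_i\pm1)$. These symbols satisfy the hypotheses for $l-1$, and the formula for $\ct_i$ gives
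\[
\mu(\ct)f=z_i\,\mu_+(\ct)\partial_{z_i}f-\bar z_i\,\mu_-(\ct)\partial_{\bar z_i}f.
\]
The claim follows by induction.

Thus $E(\zeta)|z_i|^{-\zeta}\ip\ct^\zeta\chi(\ct)$ is bounded from $L^p_l$ to $L^p$, uniformly on $\operatorname{Re}\zeta=l$, for $l=k,k+1$. Compose it with a Fej\'er mean and multiply by the indicator of $\{|z_i|>\epsilon\}$. The resulting family is analytic in operator norm and obeys the same bounds. Interpolate at $\zeta=s$, then remove the two truncations.
\end{proof}

\section{Sobolev irregularity}\label{S:Irreg}

For $\xi\ne0$ put $\rho_\xi=\big(\sum_{\xi_i\ne0}|z_i|^{-2}\big)^{-1/2}$. This function is smooth on $\Omega$, at most $1$, and comparable to $e^{-M_\xi(x)}$.

\subsection{Obstructions from one monomial}

\begin{lemma}\label{L:One}
Let $\alpha\in\cs$, and suppose $P_\alpha$ is bounded on $L^p_s(\Omega)$.
\begin{itemize}
\item[(1)] If $|\alpha_i|\ge k+3$, then $sa^j_i-\tau|a^j|_1<\ell_j(\alpha)$ for all $j$.
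\item[(2)] $L_\alpha(v)+sM_\alpha(v)>0$ for all $v\in\cc\setminus\{0\}$.
\item[(3)] $\Phi_\alpha(v,b)\ge0$ for all $v\in\cc$ and $b\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis means that $z^\alpha\in L^p_s$ and that $\Lambda_\alpha$ is bounded on $L^p_s$.

(1) Lemma \ref{L:Angular}, with $\chi$ a bump function at $\alpha$, shows that $|z_i|^{-s}z^\alpha\in L^p$. By \eqref{E:Int}, $\ip{\alpha,a^j}-sa^j_i+(1+\tau)|a^j|_1>0$.

(2) This is trivial for $\alpha=0$. Otherwise let $\rho=\rho_\alpha$, $h=\rho^s|z^\alpha|$, and
\[
g=h^{p'-1}w_\epsilon,\qquad w_\epsilon=\Big(\frac\rho{\rho+\epsilon}\Big)^N.
\]
Fix $N$ so large that $g$ and $hg$ are bounded for each $\epsilon>0$. The function $g$ depends only on those $x_i$ with $\alpha_i\ne0$, and $|\partial_x^\beta g|\lesssim g$ uniformly in $\epsilon$. Hence $f_\zeta=E(\zeta)e^{\ii\ip{\alpha,\phi}}\rho^\zeta g$ satisfies
\[
|\nabla^lf_\zeta|\lesssim\rho^{\operatorname{Re}\zeta-l}g,
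\]
where $\nabla$ is the Euclidean gradient. By \eqref{E:Calderon}, $\norm{f_s}_{p,s}\lesssim\norm g_p$. Therefore
\[
\int h^{p'}w_\epsilon\,dV=\Lambda_\alpha f_s\lesssim\Big(\int h^{p'}w_\epsilon\,dV\Big)^{1/p}.
\]
Letting $\epsilon\to0$ gives $h\in L^{p'}$. Now apply \eqref{E:Int}.

(3) Let $\eta\in C_c^\infty(\R)$ be non-negative and equal to $1$ on a large interval centered at $0$. For $t\ge1$ set
\[
f(z)=e^{\ii\ip{\alpha,\phi}}\prod_{v_i\le b}\eta(x_i-tv_i)\prod_{v_i>b}(e^{tb}|z_i|)^{|\alpha_i|}\,\eta(e^{tb}|z_i|).
\]
Together with its angular part, each factor with $v_i>b$ is a fixed smooth function of $e^{tb}z_i$. Thus $|\nabla^lf|\lesssim e^{ltb}$.

On the support of $f$ in $\Omega$, the point $x/t\in\cc$ satisfies the constraints defining $K(v,b)$ up to $O(1/t)$. By compactness, $|x|_1\ge t\nu-o(t)$ there, where $\nu=\nu(v,b)$. The support therefore has volume at most $e^{-2t\nu+o(t)}$. Interpolating between $l=k$ and $l=k+1$ gives
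\[
\norm f_{p,s}\le\exp\big(t(sb-2\nu/p)+o(t)\big).
\]
The integrand of $\Lambda_\alpha f$ is non-negative. Restricting to $x\in tv+U$ shows
\[
\Lambda_\alpha f\gtrsim\exp\Big(-t\Big[\ip{\alpha,v}+2|v|_1+\sum_i|\alpha_i|(v_i-b)_+\Big]\Big).
\]
So $e^{-t\Phi_\alpha(v,b)-o(t)}$ stays bounded as $t\to\infty$.
\end{proof}

\subsection{Obstructions from high frequencies}

\begin{proposition}\label{P:Nec}
If $\Omega$ is a monomial polyhedron and the $P_\alpha$ are uniformly bounded on $L^p_s(\Omega)$, then {\rm(A)} and {\rm(B)} hold.
\end{proposition}

\begin{proof}
Let $a^j$ be a non-coordinate edge, with $a^j_i=|a^j|_\infty$. Since $a^j$ is not parallel to $e_i$, there is an integer vector $\xi\perp a^j$ with $\xi_i\ne0$ that pairs positively with all other edges. Since the entries of $a^j$ are coprime, $\ell_j(\alpha)=1$ for some $\alpha\in\Z^d$. For large $N$, Lemma \ref{L:One}(1) applies to $\alpha+N\xi\in\cs$. This gives (A).

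For (B), fix $\alpha\in\cs$ and $\xi\in\cc^*\setminus\{0\}$. Let $F=\cc\cap\xi^\perp$, a face of codimension $r$, say. The vectors of $\cc^*$ with the same support and the same face $F$ form a relatively open subset of a rational subspace. So it may be assumed that $\xi\in\Z^d$. Then $\alpha^N=\alpha+N\xi\in\cs$ for all $N\ge1$.

Let $d\sigma$ be $e^{-2|x|_1}$ times Lebesgue measure on $F$. Since $|z^{N\xi}|=\exp(-N\sum_j\ip{\xi,a^j}y_j)$, rescaling the $r$ variables $y_j$ that occur in this sum shows
\begin{equation}\label{E:Conc}
N^r\int_\Omega|z^{N\xi}|^qG(x)\,dV\longrightarrow c_q\int_FG\,d\sigma,\qquad G\in C_c(\R^d),\ q>0,
\end{equation}
with $c_q>0$. Moreover $\|z^{\alpha^N}\|_2^2$ is a constant times $\prod_j\ell_j(\alpha^N)^{-1}$, hence comparable to $N^{-r}$. Choose $i$ with $\xi_i\ne0$, and apply Lemma \ref{L:Angular} with a $\chi$ equal to $1$ at $\alpha^N$ for all large $N$. This yields
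\[
\|z^{\alpha^N}\|_{p,s}\gtrsim N^s\|z^{\alpha^N}\|_p\gtrsim N^{s-r/p}.
\]
The uniform bound on the $P_{\alpha^N}$ therefore implies, for large $N$,
\begin{equation}\label{E:Test}
N^r|\Lambda_{\alpha^N}f|\lesssim N^{r/p-s}\norm f_{p,s}.
\end{equation}

Let $0\le g\in C_c^\infty(\R^d)$ and $\rho=\rho_\xi$, and consider
\[
f_\zeta=E(\zeta)N^{s-\zeta}z^{N\xi}e^{\ii\ip{\alpha,\phi}}\rho^\zeta g(x).
\]
Note that $|\nabla^lz^{N\xi}|\lesssim(N/\rho)^l|z^{N\xi}|$. By the Leibniz rule, on $\operatorname{Re}\zeta=l$ the derivatives of $f_\zeta$ of order at most $l$ are bounded by
\[
N^s|z^{N\xi}|\big(Cg+C_gN^{-1}1_{\operatorname{supp}g}\big),
\]
where $C$ is independent of $g$. Insert $f_s$ in \eqref{E:Test}, use \eqref{E:Calderon}, and let $N\to\infty$. By \eqref{E:Conc},
\[
\int_F\rho^s|z^\alpha|\,g\,d\sigma\lesssim\norm g_{L^p(\sigma)},
\]
with a constant independent of $g$. Hence $\rho^s|z^\alpha|\in L^{p'}(\sigma)$. By \eqref{E:Int}, $L_\alpha+sM_\xi>0$ on $F\setminus\{0\}$, which is (B).
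\end{proof}

\section{Sobolev regularity}\label{S:Reg}

The following versions of (A) and (B) allow irrational edges. For $\xi\ne0$ let
\[
\Delta_\xi=\{\theta\in[0,\infty)^d:|\theta|_1=s,\ \theta_i=0\text{ whenever }\xi_i=0\}.
\]
\begin{itemize}
\item[(A$'$)] For each non-coordinate edge $a$, the number $s|a|_\infty-\tau|a|_1$ is $<1$ if $a$ is rational, and $\le0$ if not.
\item[(B$'$)] For each $\xi\in\cc^*\setminus\{0\}$ and $\alpha\in\cs$ there is $\theta\in\Delta_\xi$ such that, for every edge $a^j\perp\xi$, the number $\ip{\tau\one-\theta,a^j}$ is $<\ell_j(\alpha)$ if $a^j$ is rational, and $\le0$ if not.
\end{itemize}
The estimates pass through the norm $\norm f_*=\norm{|z|^{-\tau\one}f}_p$. By \eqref{E:Int}, it is finite on $z^\alpha$ for every $\alpha\in\cs$.

\subsection{Reduction to single monomials}

\begin{lemma}\label{L:Holo}
Assume {\rm(A$'$)}. If $F$ is a finite linear combination of the $z^\alpha$, $\alpha\in\cs$, then $\norm F_{p,s}\lesssim\norm{\ip\ct^sF}_*$.
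\end{lemma}

\begin{proof}
Define $c\in\R^d$ by requiring $\ip{c,a}=|a|_\infty$ for non-coordinate edges and $\ip{c,a}=0$ for coordinate edges. Put $G=\ip\ct^sF$ and
\[
F_\zeta=E(\zeta)\,|z|^{\omega}\ip\ct^{-\zeta}G,\qquad\omega=(\zeta-s)c.
\]
Then $F_s=F$. Let $\operatorname{Re}\zeta=l\in\{k,k+1\}$, and let $D=\partial_z^{\beta'}\partial_{\bar z}^{\beta''}$, where $\beta=\beta'+\beta''$ has $|\beta|_1\le l$. With $(t)_r=t(t-1)\cdots(t-r+1)$,
\[
D(|z|^\omega z^\alpha)=q(\alpha)\,z^{-\beta'}\bar z^{-\beta''}|z|^\omega z^\alpha,\qquad
q(\alpha)=\prod_i\Big(\alpha_i+\frac{\omega_i}2\Big)_{\beta_i'}\Big(\frac{\omega_i}2\Big)_{\beta_i''}.
\]
Thus $|DF_\zeta|=|z|^{-\kappa}|\mu(\ct)G|$, where $\kappa=\beta-(l-s)c$ and $\mu(\eta)=E(\zeta)q(\eta)\ip\eta^{-\zeta}$. This $\mu$ is a symbol of order $0$, uniformly in $\operatorname{Im}\zeta$.

We check the hypothesis of Proposition \ref{P:Weighted} for the holomorphic function $\mu(\ct)G$, with $\theta=\tau\one$. If $a^j$ is a non-coordinate edge, then
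\[
\ip{\kappa-\tau\one,a^j}\le s|a^j|_\infty-\tau|a^j|_1.
\]
By (A$'$), either $\delta_j=0$, or $a^j$ is rational and $\delta_j<1\le\ell_j(\alpha)$. If $a^j=e_i$, then $\omega_i=0$, and $\alpha_i\ge0$ on $\cs$. So $q(\alpha)\ne0$ forces $\beta_i''=0$ and $\alpha_i\ge\beta_i$. In that case
\[
\ip{\kappa-\tau\one,e_i}=\beta_i-\tau<\beta_i+1\le\ell_j(\alpha).
\]
The hypothesis thus holds with a fixed $\epsilon$. Proposition \ref{P:Weighted} and \eqref{E:Mikhlin} give $\norm{DF_\zeta}_p\lesssim\norm{\mu(\ct)G}_*\lesssim\norm G_*$. Now apply \eqref{E:Calderon}.
\end{proof}

\begin{proposition}\label{P:Suff}
Assume {\rm(A$'$)} and {\rm(B$'$)}, and suppose each $\Lambda_\alpha$, $\alpha\in\cs$, is bounded on $L^p_s(\Omega)$. Then $\B$ is bounded on $L^p_s(\Omega)$.
\end{proposition}

\begin{proof}
Fej\'er means converge in both $L^2$ and $L^p_s$, so it suffices to treat $f$ with finitely many modes. Fix an integer $R\ge\max_j|a^j|_1$.

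Each unit vector $\xi\in\cc^*$ has a neighborhood in the unit sphere on which $|\eta_i|$ is bounded below whenever $\xi_i\ne0$, and $\ip{\eta,a^j}$ is bounded below by a positive constant whenever $a^j\not\perp\xi$. Finitely many such neighborhoods cover the unit vectors of $\cc^*$. Take a subordinate partition of unity, extend it homogeneously, and cut off a large ball. Since $\cs\subset\cc^*-\one$, this produces finitely many symbols $\chi$ of order $0$ whose sum is $1$ at all but finitely many points of $\cs$. Each $\chi$ is attached to a vector $\xi$, and
\begin{itemize}
\item[(i)] Lemma \ref{L:Angular} applies to $\chi$ for every $i$ with $\xi_i\ne0$;
\item[(ii)] $\ell_j\ge R$ on the support of $\chi$ whenever $a^j\not\perp\xi$.
\end{itemize}
The difference $\B-\sum_\chi\B\chi(\ct)$ is a finite linear combination of the $P_\alpha$. It is bounded, because the $\Lambda_\alpha$ are bounded and $z^\alpha\in L^p_s$ by Lemma \ref{L:Holo}. By the same lemma, it remains to show for each $\chi$ that
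\begin{equation}\label{E:Goal}
\norm{\B g}_*\lesssim\norm f_{p,s},\qquad g=\ip\ct^s\chi(\ct)f.
\end{equation}
For $\theta\in\Delta_\xi$ we have $|z|^{-\theta}\le\sum_{\xi_i\ne0}|z_i|^{-s}$. Hence (i) gives
\begin{equation}\label{E:Gain}
\||z|^{-\theta}g\|_p\lesssim\norm f_{p,s},\qquad\theta\in\Delta_\xi.
\end{equation}

Divide $\cs$ into finitely many classes according to the values $\min(\ell_j(\alpha),R)$, where $a^j$ runs over the rational edges orthogonal to $\xi$. For such $j$ and an integer $r$, the indicator of $\{\ell_j=r\}$ on $\Z^d$ is $\frac1{2\pi}\int_0^{2\pi}e^{\ii t(\ell_j-r)}dt$. On $\cs$, the indicator of $\{\ell_j\ge R\}$ is $1$ minus a finite sum of these. So for each class there is an operator $\Pi$, an integral of rotations against a finite measure, whose multiplier agrees on $\cs$ with the indicator of the class.

Fix a class, and choose $\theta$ by applying (B$'$) to one of its members. Let $\alpha$ be any member with $\chi(\alpha)\ne0$. For each $j$, one of the following holds.
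\begin{itemize}
\item $\ell_j(\alpha)\ge R$. Then $\ip{\tau\one-\theta,a^j}\le|\tau|\,\ell_j(\alpha)$. By (ii), this covers all $a^j\not\perp\xi$.
\item $a^j\perp\xi$ is rational and $\ell_j(\alpha)<R$. Then $\ell_j$ is constant on the class, and exceeds $\ip{\tau\one-\theta,a^j}$.
\item $a^j\perp\xi$ is irrational. Then $\ip{\tau\one-\theta,a^j}\le0$.
\end{itemize}
Proposition \ref{P:Weighted} therefore applies to $\Pi g$, with $\kappa=\tau\one$ and a fixed $\epsilon$. Together with \eqref{E:Gain} it gives
\[
\norm{\B\Pi g}_*\lesssim\||z|^{-\theta}\Pi g\|_p\lesssim\||z|^{-\theta}g\|_p\lesssim\norm f_{p,s}.
\]
Summing over the classes proves \eqref{E:Goal}.
\end{proof}

\subsection{The coefficient functionals}
The next proof compares Taylor polynomials along a chain of points, a standard method for Sobolev inequalities on irregular domains. Averaging over rotations supplies an additional gain.

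\begin{proposition}\label{P:Functional}
Let $\alpha\in\cs$. If $\Phi_\alpha(v,b)>0$ for all $v\in\cc\setminus\{0\}$ and $b\ge0$, then $\Lambda_\alpha$ is bounded on $L^p_s(\Omega)$.
\end{proposition}

\begin{proof}
\emph{Step 1: uniform positivity.} For $I\subset\{1,\dots,d\}$, consider the closed polyhedral cone of pairs $(v,b)\in\cc\times[0,\infty)$ with $v_i\ge b$ for $i\in I$ and $v_i\le b$ for $i\notin I$. On it, the value of the linear program
\[
\min\{|u|_1:u\in\cc,\ u_i\ge b\ (i\in I),\ u_i=v_i\ (i\notin I)\}
\]
is a continuous, piecewise linear function. At each point, $\nu$ is the largest of those functions that are defined there. Hence $\nu$ is upper semicontinuous, and $\Phi_\alpha$ is lower semicontinuous. Also $\Phi_\alpha$ is homogeneous of degree one, and non-decreasing in $b$ for $b\ge|v|_1$. By compactness there is $\epsilon>0$ with
\begin{equation}\label{E:Uniform}
\Phi_\alpha(v,b)\ge\epsilon|v|_1,\qquad v\in\cc,\ b\ge0.
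\end{equation}

\emph{Step 2: a telescoping sum.} Fix $v\in\cc$ and let $Q=\{z:x\in v+U\}$. The constants below do not depend on $v$. For integers $0\le b\le b_0=\lceil|v|_\infty\rceil$, let $I_b=\{i:v_i>b\}$, and choose $u^b\in K(v,b)$ with $|u^b|_1=\nu(v,b)$. For $z\in Q$, let $z^{(b)}\in\Omega$ be the point with coordinates $(x-v+u^b,\phi)$.

Let $f$ be smooth in $\Omega$, and let $J_\omega(w)$ be the Taylor polynomial of degree $k$ of $f_\alpha$ at the point $\omega$. Average over the rotations of the variables in $I_b$:
\[
\Pi_b(z,w)=\int_{\T^{I_b}}J_{\sigma z^{(b)}}(w)\,d\sigma,\qquad\Pi_{-1}=0.
\]
Put $D_bf(z)=\Pi_b(z,z)-\Pi_{b-1}(z,z)$. Since $I_{b_0}=\emptyset$ and $z^{(b_0)}=z$, we have $f_\alpha=\sum_{b=0}^{b_0}D_bf$ on $Q$. We claim that for $l=k$ and $l=k+1$,
\begin{equation}\label{E:Db}
\norm{D_bf}_{L^p(Q,dx\,d\phi)}\lesssim(1+|v|_1)\exp\Big(-lb-\sum_i|\alpha_i|(v_i-b)_++\frac2p\nu(v,b)\Big)\norm f_{p,l}.
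\end{equation}

\emph{Step 3: proof of \eqref{E:Db}.} Because $I_b\subset I_{b-1}$, the polynomial $\Pi_b-\Pi_{b-1}$ in $(w,\bar w)$ has frequency $\alpha_i$ in $w_i$ for every $i\in I_b$. Each of its monomials thus has degree at least $|\alpha_i|$ in $(w_i,\bar w_i)$. Let
\[
W=\{w:|w_i|\le e^{-b}\ (i\in I_b),\ w_i=z_i\ (i\notin I_b)\}.
\]
Rescale $W$ to a unit polydisc, and use the equivalence of norms on polynomials of degree at most $k$. Since $|z_i|\le e^{-v_i}$,
\begin{equation}\label{E:Vanish}
|D_bf(z)|\lesssim e^{-\sum_i|\alpha_i|(v_i-b)_+}\sup_{w\in W}|\Pi_b(z,w)-\Pi_{b-1}(z,w)|.
\end{equation}
For $b=0$ we have $u^0=0$, and the supremum is bounded by a constant times the average of $\sum_{r\le k}|\nabla^rf_\alpha(\sigma z^{(0)})|$. This gives \eqref{E:Db}.

Let $b\ge1$, $\sigma\in\T^{I_b}$ and $\sigma'\in\T^{I_{b-1}}$. Join $\sigma'z^{(b-1)}$ to $\sigma z^{(b)}$ by a path $\omega(t)$, $0\le t\le1$, that is affine in $(x,\phi)$, with angular increments in $[0,2\pi)$. It lies in $\Omega$ by convexity of $\cc$. Both $u^{b-1}$ and $u^b$ belong to the convex set $K(v,b-1)$, which contains $K(v,b)$. Hence only the coordinates in $I_{b-1}$ move, and these have modulus at most $e^{1-b}$. Also $|u^{b-1}|_1\le|u^b|_1\le|v|_1$. Therefore
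\[
|\omega'(t)|\lesssim(1+|v|_1)e^{-b},\qquad|w-\omega(t)|\lesssim e^{-b}\quad(w\in W).
\]
The identity
\[
\frac d{dt}J_{\omega(t)}(w)=\frac1{k!}\nabla^{k+1}f_\alpha(\omega(t))\big[\omega'(t),w-\omega(t),\dots,w-\omega(t)\big]
\]
now shows, for $l=k+1$ and $w\in W$, that
\begin{equation}\label{E:Taylor}
|J_{\omega(1)}(w)-J_{\omega(0)}(w)|\lesssim(1+|v|_1)e^{-lb}\Big(\int_0^1|\nabla^lf_\alpha(\omega(t))|\,dt+\sum_{t=0,1}|\nabla^lf_\alpha(\omega(t))|\Big).
\end{equation}
This also holds for $l=k$: apply the identity to the Taylor polynomials of degree $k-1$, which are zero if $k=0$, and bound the terms of degree $k$ directly.

For fixed $t,\sigma,\sigma'$, the map $z\mapsto\omega(t)$ is a translation in $(x,\phi)$. It carries $Q$ into the part of $\Omega$ where $|x|_1\le\nu(v,b)+O(1)$. Hence
\[
\|\nabla^lf_\alpha(\omega(t))\|_{L^p(Q,dx\,d\phi)}\lesssim e^{2\nu(v,b)/p}\norm f_{p,l}.
\]
Average \eqref{E:Taylor} over $\sigma,\sigma'$ and use \eqref{E:Vanish} and Minkowski's inequality. This proves \eqref{E:Db}.

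\emph{Step 4: summation.} Functions smooth in $\Omega$ are dense in $L^p_l(\Omega)$ by the Meyers--Serrin theorem. So the $D_b$ extend to $L^p_k$ and $L^p_{k+1}$, and interpolation gives \eqref{E:Db} with $l=s$. By H\"older's inequality and \eqref{E:Uniform},
\[
\int_Q|f_\alpha z^\alpha|\,dV\lesssim(1+|v|_1)\sum_{b=0}^{b_0}e^{-\Phi_\alpha(v,b)}\norm f_{p,s}\lesssim(1+|v|_1)^2e^{-\epsilon|v|_1}\norm f_{p,s}.
\]
Sum over the non-negative integer combinations $v$ of the edges. The sets $Q$ tile $\Omega$ up to a null set, and $\Lambda_\alpha f=\Lambda_\alpha f_\alpha$.
\end{proof}

A simple lower bound for $\Phi_\alpha$ is often enough. If $0\le\theta_i\le|\alpha_i|$ for all $i$ and $|\theta|_1\le s$, then $\ip{\theta,v}\le sb+\sum_i|\alpha_i|(v_i-b)_+$. Since $\nu(v,b)\le|v|_1$, every such $\theta$ satisfies
\begin{equation}\label{E:Theta}
\Phi_\alpha(v,b)\ge L_\alpha(v)+\ip{\theta,v}.
\end{equation}

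\begin{proof}[Proof of Theorem \ref{T:Poly}]
All edges are rational, so (A$'$) is (A). Also (B) implies (B$'$). To see this, note that $sM_\xi(v)=\max_{\theta\in\Delta_\xi}\ip{\theta,v}$. Apply the minimax theorem to $L_\alpha(v)+\ip{\theta,v}$, with $\theta\in\Delta_\xi$ and $v$ in the convex hull of the edges orthogonal to $\xi$. If there are no such edges, (B$'$) is vacuous for $\xi$.

One direction of (1) is \eqref{E:Easy}. If the $P_\alpha$ are uniformly bounded, then each $\Lambda_\alpha$ is bounded, and Propositions \ref{P:Nec} and \ref{P:Suff} give the other direction.

In (3), sufficiency follows from Propositions \ref{P:Suff} and \ref{P:Functional}. Necessity follows from Proposition \ref{P:Nec} and Lemma \ref{L:One}. If $s\le1$, then \eqref{E:Theta} applies with $\theta=0$, and with $\theta=se_i$ whenever $\alpha_i\ne0$. So (C) implies (D), which proves (2).
\end{proof}

\begin{remark}
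Let $v\ne0$. Then $\Phi_\alpha(v,b)$ is positive if $\nu(v,b)=0$, and is strictly increasing in $p$ otherwise. So the non-strict form of (D) at one exponent implies (D) at all larger exponents. This is why Theorem \ref{T:Poly}(3) leaves at most one $p$ undecided.
\end{remark}

\section{Mapping on the Hartogs triangles}\label{S:Hartogs}

For irrational $\gamma$, set $(m,n)=(\gamma,1)$. Then in all cases $\h_\gamma\setminus\{z_1=0\}$ has the form \eqref{D:Omega}, with edges $a^1=e_1$ and $a^2=a=(n,m)$. Thus
\[
\cs=\{\alpha\in\Z^2:\alpha_1\ge0,\ \ell_2(\alpha)=n\alpha_1+m\alpha_2+m+n>0\}.
\]
Put $M=\max(m,n)$ and $q=\lceil n/m\rceil$. Note that $(0,\alpha_2)\in\cs$ exactly when $\alpha_2\ge-q$, and that \eqref{E:Cusp} reads
\begin{equation}\label{E:Cusp2}
(1-\tau)(m+n)+ms>mq.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Suppose $\B$ is bounded. By \eqref{E:Easy}, Lemma \ref{L:One} applies to every $\alpha\in\cs$. If $|\alpha_1|,|\alpha_2|\ge k+3$, parts (1) and (2), the latter with $v=a$, give
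\[
|\tau(m+n)-sM|<\ell_2(\alpha).
\]
Among such $\alpha$, the function $\ell_2$ takes the value $1$ if $\gamma$ is rational. If $\gamma$ is irrational it takes arbitrarily small values, by Kronecker's theorem. This proves \eqref{E:Strip}. Part (2) with $\alpha=(0,-q)$ and $v=a$ is \eqref{E:Cusp2}.

Conversely, assume \eqref{E:Strip} and \eqref{E:Cusp2}. Then (A$'$) holds. For (B$'$), if $\xi\perp e_1$ take $\theta=se_2$; then $\ip{\tau\one-\theta,e_1}=\tau<1$. If $\xi\perp a$, both entries of $\xi$ are non-zero. Take $\theta=se_i$ with $a_i=M$, and use \eqref{E:Strip}.

By Propositions \ref{P:Suff} and \ref{P:Functional}, it remains to find, for each $\alpha\in\cs$, a vector $\theta$ as in \eqref{E:Theta} such that the linear function $L_\alpha+\ip{\theta,\cdot}$ is positive on both edges. Positivity at $e_1$ is automatic, since $\alpha_1\ge0$. At $a$ the requirement is
\begin{equation}\label{E:Need}
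\ip{\alpha+\theta,a}+(1-\tau)(m+n)>0.
\end{equation}

If $\alpha_2\ge-s$, take $\theta=(0,(-\alpha_2)_+)$. Then $\alpha+\theta$ has non-negative entries, and \eqref{E:Need} holds. So let $\alpha_2<-s$.

If $m\ge n$, take $\theta=(0,s)$. If $m<n$ and $\alpha_1\ge s$, take $\theta=(s,0)$. In both cases the left side of \eqref{E:Need} is $\ell_2(\alpha)+sM-\tau(m+n)$, which is positive by \eqref{E:Strip}.

Finally, let $m<n$ and $\alpha_1<s$. Take $\theta=(\alpha_1,s-\alpha_1)$. By \eqref{E:Cusp2}, it suffices to show
\[
(n-m)\alpha_1+(n\alpha_1+m\alpha_2)\ge-mq.
\]
For $\alpha_1=0$ this says $\alpha_2\ge-q$, which is true. For $\alpha_1\ge1$ the left side exceeds $(n-m)-(m+n)=-2m$, and $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Integer}]
Take $s=k$ in Theorem \ref{T:Main}. If $\gamma\ge1$, then $q=1$ and \eqref{E:Cusp2} holds automatically.

Let $k\ge2$. If $\gamma\ne1$ is rational, then $\tau(m+n)<m+n\le2M-1$. If $\gamma$ is irrational, then $\tau(m+n)<2M$. In either case \eqref{E:Strip} fails. For $\gamma=1$ it reads $|2\tau-k|<1$, which gives (4).

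Let $k=1$. For $\gamma\ge1$, solving \eqref{E:Strip} for $p$ gives (1) and (3). For $\gamma<1$ we have $M=n$ and $q\ge2$, and \eqref{E:Cusp2} becomes
\[
\tau(m+n)<n-m(q-2).
\]
This contradicts \eqref{E:Strip} if $\gamma$ is irrational or $q\ge3$. For rational $\gamma$ with $q=2$, that is $\frac12\le\gamma<1$, the two conditions together say $n-1<\tau(m+n)<n$. This is (2).
\end{proof}

\begin{remark}
In all cases of Theorem \ref{T:Integer}, the estimate determines a unique bounded operator on the whole of $L^p_k$. For $k=1$ this is because bounded functions are dense in $L^p_1$, by truncation. For $k=2$ we have $L^p_2(\h_1)\subset L^2(\h_1)$, since $\h_1$ is a Sobolev extension domain \cite{BFLS22}.
\end{remark}

The next result is the converse of the irregularity theorem of \cite{EdhMcN20}.

\begin{proposition}\label{P:Converse}
Let $\gamma=m/n$, and let $j,l\ge0$ be integers. If $p>1$ and \eqref{E:EM} fails, then $\partial_{z_1}^j\partial_{z_2}^l\circ\B$ maps $C^\infty(\overline{\h_\gamma})$ into $L^p(\h_\gamma)$.
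\end{proposition}

\begin{proof}
Let $\kappa=(j,l)$ and $g=\prod_{r=0}^{j-1}(\ct_1-r)\prod_{r=0}^{l-1}(\ct_2-r)f$. Comparing modes gives $\partial_z^\kappa\B f=z^{-\kappa}\B g$. The function $g$ is bounded, so $\norm g_*<\infty$. Every non-zero mode of $\B g$ has $\ell_1(\alpha)\ge j+1>j-\tau$. The failure of \eqref{E:EM} says exactly that $\ip{\kappa-\tau\one,a}<1$. So Proposition \ref{P:Weighted} applies with $\theta=\tau\one$.
\end{proof}

Theorem \ref{T:Poly} also settles all integer orders on the standard Hartogs triangle in higher dimensions.

\begin{corollary}
Let $d\ge3$, let $\Omega=\{|z_1|<\dots<|z_d|<1\}$, and let $k\ge1$ be an integer. Then $\B$ is bounded on $L^p_k(\Omega)$ if and only if $k=1$ and $2-\frac2d<p<2$.
\end{corollary}

\begin{proof}
The edges are $a^j=e_1+\dots+e_j$. Condition (A) for $a^2$ gives $k-1<2\tau$. Condition (B) with $\alpha=e_1-\one$, $\xi=e_d$ and $v=a^{d-1}$ gives $(d-1)\tau<1$. Together these force $k=1$ and $0<\tau<\frac1{d-1}$, which is the stated range.

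In that range (A) holds. For $\alpha\in\cs$, $\xi\ne0$ and $v=\sum_jy_ja^j\in\cc\setminus\{0\}$, we have $M_\xi(v)\ge y_d$. Hence
\[
L_\alpha(v)+M_\xi(v)\ge\sum_{j<d}(1-j\tau)y_j+(2-d\tau)y_d>0.
\]
Since also $L_0(v)>0$, conditions (B) and (C) hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCEM22}
{\sc Bender, C., Chakrabarti, D., Edholm, L.~D., and Mainkar, M.}
$L^p$-regularity of the Bergman projection on quotient domains.
{\em Canad. J. Math. 74} (2022), 732--772.

\bibitem{BerLof76}
{\sc Bergh, J., and L\"ofstr\"om, J.}
{\em Interpolation spaces. An introduction}.
Springer, 1976.

\bibitem{Boas84}
{\sc Boas, H.~P.}
Holomorphic reproducing kernels in Reinhardt domains.
{\em Pacific J. Math. 112} (1984), 273--292.

\bibitem{BFLS22}
{\sc Burchard, A., Flynn, J., Lu, G., and Shaw, M.-C.}
Extendability and the $\bar\partial$ operator on the Hartogs triangle.
{\em Math. Z. 301} (2022).

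\bibitem{ChaSha13}
{\sc Chakrabarti, D., and Shaw, M.-C.}
Sobolev regularity of the $\bar\partial$-equation on the Hartogs triangle.
{\em Math. Ann. 356} (2013), 241--258.

\bibitem{ChaZey16}
{\sc Chakrabarti, D., and Zeytuncu, Y.}
$L^p$ mapping properties of the Bergman projection on the Hartogs triangle.
{\em Proc. Amer. Math. Soc. 144} (2016), 1643--1653.

\bibitem{Chen17}
{\sc Chen, L.}
Weighted Sobolev regularity of the Bergman projection on the Hartogs triangle.
{\em Pacific J. Math. 288} (2017), 307--318.

\bibitem{CoiWei77}
{\sc Coifman, R.~R., and Weiss, G.}
{\em Transference methods in analysis}.
CBMS Regional Conference Series 31, American Mathematical Society, 1977.

\bibitem{EdhMcN17}
{\sc Edholm, L.~D., and McNeal, J.~D.}
Bergman subspaces and subkernels: degenerate $L^p$ mapping and zeroes.
{\em J. Geom. Anal. 27} (2017), 2658--2683.

\bibitem{EdhMcN20}
{\sc Edholm, L.~D., and McNeal, J.~D.}
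Sobolev mapping of some holomorphic projections.
{\em J. Geom. Anal. 30} (2020), 1293--1311.

\bibitem{Gra14}
{\sc Grafakos, L.}
{\em Classical Fourier analysis}, third ed.
Springer, 2014.

\bibitem{KhaNgu26}
{\sc Khanh, T.~V., and Nguyen, T.}
$L^p$ estimates for the $\bar\partial$-problem on rational Hartogs triangles.
arXiv:2607.26907 (2026).

\bibitem{Str86}
{\sc Straube, E.~J.}
Exact regularity of Bergman, Szeg\H{o} and Sobolev space projections in non pseudoconvex domains.
{\em Math. Z. 192} (1986), 117--128.

\bibitem{Zha21a}
{\sc Zhang, S.}
$L^p$ Sobolev mapping properties of the Bergman projections on $n$-dimensional generalized Hartogs triangles.
{\em Bull. Korean Math. Soc. 58} (2021).

\bibitem{Zha21b}
{\sc Zhang, S.}
Mapping properties of the Bergman projections on elementary Reinhardt domains.
{\em Math. Slovaca 71} (2021).

\end{thebibliography}

\end{document}
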